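# A short proof of the online reduction from multicommodity to single-sink buy-at-bulk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ene, Chakrabarty, Krishnaswamy and Panigrahi reduced online multicommodity buy-at-bulk network design to its single-sink case. We give a short, elementary proof of their theorem, with the best known ratio $O(\alpha\beta\gamma\log^3 n)$. For each request, the algorithm computes one ordinary min-cost flow. It then at least doubles the capacity of each full arc, with probability equal to the arc's dual price divided by its cost. The only outside result used is the textbook theorem on min-cost flows.

## 1. The theorem

Let $G=(V,E)$ be a graph on $n\ge2$ vertices. Each edge $e$ has a *cost* $c_e\ge0$ and a *length* $\ell_e\ge0$. Requests $(s_1,t_1),\dots,(s_k,t_k)$ arrive online, and request $i$ must be given an $s_i$–$t_i$ path $P_i$ on arrival. We assume such a path exists. The objective is
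$$\sum_{e\in\bigcup_iP_i}c_e+\sum_i\ell(P_i),$$
and its offline minimum is $\mathrm{OPT}$. This is the two-metric form of buy-at-bulk, for which the theorem of [1] is stated.

The graph may be directed or undirected, and costs and lengths may also lie on vertices. Pairs may repeat. The request sequence does not depend on the algorithm's random choices. As usual we take $|E|=n^{O(1)}$; for a multigraph with more edges, read $n$ as $|V|+|E|$ in the bounds.

An instance is *rooted* if all its requests end at one vertex or all start at one vertex. As in [1], both orientations count as single-sink instances; they coincide in undirected graphs. The LP relaxation of a rooted instance is
$$\min\Big\{\sum_e c_ex_e+\sum_i\sum_e\ell_e\,g_i(e)\ :\ g_i\text{ is a unit flow for request }i,\ \ 0\le g_i(e)\le x_e\Big\}.$$

For a root $r\in V$ and a set $S$ of requests, consider the two rooted instances $\{(s_i,r)\}_{i\in S}$ and $\{(r,t_i)\}_{i\in S}$. Let $\mathrm{OPT}_r(S)$ be the sum of their optima, and let $\mathrm{LP}_r(S)$ be the sum of their LP values. The *junction-tree optimum* is
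$$J=\min\sum_{r\in V}\mathrm{OPT}_r(S_r),$$
where the minimum is over all partitions $(S_r)_{r\in V}$ of the requests.

**Theorem.** *Suppose that*

1. *$J\le\alpha\cdot\mathrm{OPT}$;*
2. *the LP has integrality gap at most $\beta$ on rooted instances in $G$;*
3. *there is a $\gamma$-competitive online algorithm $\mathcal A$, possibly randomized, for rooted instances in $G$.*

*Then there is a randomized online algorithm whose expected cost is*
$$O(\beta\gamma\log^3n)\cdot J\ \le\ O(\alpha\beta\gamma\log^3n)\cdot\mathrm{OPT}.$$
*It handles each request in polynomial time plus two calls to $\mathcal A$.*

### Previous proofs

This is the main theorem of Ene, Chakrabarty, Krishnaswamy and Panigrahi [1], whose randomized algorithm has ratio $O(\alpha\beta\gamma\log^5n)$. They solve online a linear program that assigns requests fractionally to roots, and then round only the assignment. Most of the work is in the first part. It uses a height-reduction theorem, guessing and doubling of $\mathrm{OPT}$, and a continuous-time process whose rates come from auxiliary flow problems. The analysis charges time to two families of clocks.

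Nagarajan and Shen [2] obtained $O(\alpha\beta\gamma\log^3n)$. To our knowledge, theirs is the best bound and the simplest earlier proof. They avoid height reduction by rewriting the program with exponentially many cut constraints and replacing maxima by $\ell_{\log n}$-norms. They then apply, through a separation oracle, their general theorem on online covering with sums of $\ell_q$-norms. That theorem rests on convex duality and a phase-by-phase analysis of differential equations. The rounding is taken from [1]. The recent improvement for buy-at-bulk in [3] concerns the offline problem.

### What is new

The contribution is the proof; the ratio equals that of [2]. We replace the online LP solver by a discrete rule, Steps 1–3 below, whose entire analysis is Lemmas 1 and 2. The proof needs no height reduction, guess of $\mathrm{OPT}$, continuous time, norm approximation, separation oracle or online covering theorem. The bound is independent of $k$, even when pairs repeat.

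Several ideas are borrowed.

- Junction trees are due to Chekuri, Hajiaghayi, Kortsarz and Salavatipour [4].
- The plan of rounding only the assignment, with one random threshold per root, is from [1]. Our version of it needs no fallback routing. The graph $H$ below is an unlayered version of a construction in [1].
- Multiplicative growth of capacities goes back to Alon et al. [5].
- Buying with probability "price divided by cost" is familiar from Meyerson's online facility location algorithm [6].
- Buchbinder, Chen and Naor [7] also derive a competitive analysis from the optimality conditions of one program per request. Their programs are convex and regularized by entropy.

### The one tool

We use the following standard fact [8, Chapters 3, 9 and 10].

**Min-cost flow.** *Consider a digraph with nonnegative arc prices and integer or infinite capacities, which admits an $s$–$t$ flow of integer value $N$. A deterministic polynomial-time algorithm finds a cheapest such flow, as a sum of $N$ simple paths, together with vertex potentials $\pi$ such that every arc $(u,v)$ of price $w$ satisfies*
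$$\pi_v-\pi_u\le w\ \text{ if the arc is not full},\qquad \pi_v-\pi_u\ge w\ \text{ if the arc carries flow}.$$

We apply it only with $N$ polynomial in $n$.

## 2. The algorithm

### An auxiliary graph

Suppose first that $G$ is directed, with costs and lengths on arcs. Build a digraph $H$ as follows.

- For each root $r\in V$, take two fresh copies $G_r'$ and $G_r''$ of $G$. Add an arc from the copy of $r$ in $G_r'$ to the copy of $r$ in $G_r''$.
- For each $v\in V$, add a source $v^+$ with an arc to the copy of $v$ in every $G_r'$. Add also a sink $v^-$ with an arc from the copy of $v$ in every $G_r''$.

The added arcs have zero cost and length. An $s^+$–$t^-$ path in $H$ amounts to a choice of a root $r$, an $s$–$r$ path in $G_r'$, and an $r$–$t$ path in $G_r''$. We call $r$ the *root of the path*. In particular, an optimal junction-tree solution gives $s_i^+$–$t_i^-$ paths $P_i^*$ in $H$ with
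$$\sum_{e\in\bigcup_iP_i^*}c_e+\sum_i\ell(P_i^*)=J.\tag{1}$$

For the other kinds of graph, apply the usual gadgets inside each copy. An undirected edge $uv$ becomes a new arc $p\to q$ carrying its cost and length, with free arcs from $u,v$ to $p$ and from $q$ to $u,v$. A weighted vertex $v$ becomes an arc $v_{\rm in}\to v_{\rm out}$ carrying its cost and length; arcs that entered $v$ now enter $v_{\rm in}$, and arcs that left $v$ now leave $v_{\rm out}$. Each weighted element of a copy is then a single arc, which a path uses exactly when it uses the element. So everything below applies unchanged.

Let $m$ be the number of arcs of $H$. Then $m=n^{O(1)}$ and $m\ge2n^2+n\ge10$.

### Serving a request

For each arc $e$ of $H$ we keep an integer $b_e$, initially $0$. We think of it as the number of units of capacity bought on $e$, at cost $c_e$ each. These purchases are only bookkeeping; all real routing is done by $\mathcal A$.

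At the start, each root $r$ independently draws a threshold $\tau_r$ uniformly from $\{1,\dots,m\}$. It also starts two runs of $\mathcal A$, one for paths into $r$ and one for paths out of $r$.

When request $i$ arrives, do the following.

> **Step 1 (flow).** Replace each arc $e=(u,v)$ of $H$ by two parallel arcs: a *cheap* one with capacity $b_e+1$ and price $\ell_e$, and an *expensive* one with infinite capacity and price $\ell_e+c_e$. Compute a min-cost $s_i^+$–$t_i^-$ flow of value $2m$, as $2m$ paths, with potentials $\pi$. Let $f_e$ be the number of these paths that use $e$. Define the *toll* $y_e=\max\{0,\ \pi_v-\pi_u-\ell_e\}$.
>
> **Step 2 (buy).** For each arc $e$ with $f_e>b_e$, with probability $y_e/c_e$, increase $b_e$ by $f_e$. We call this a *purchase*. If $c_e=0$, take the probability to be $1$.
>
> **Step 3 (discard).** For each arc $e$ that still has $f_e>b_e$, mark the first of the $2m$ paths that uses $e$. *Keep* the unmarked paths. Let $z_{ir}$ be the number of kept paths with root $r$.
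>
> **Step 4 (route).** Assign the request to a root $r$ that maximizes $z_{ir}/\tau_r$. Give $(s_i,r)$ and $(r,t_i)$ to the two runs of $\mathcal A$ at $r$. Concatenate the two paths they return and remove any cycles.

The toll plays two roles. It is the expected spending on $e$ per unit of flow, and it is $c_e$ times the probability of a purchase on $e$. The first role bounds our spending by the lengths and tolls along the optimal paths. The second bounds those tolls, because a capacity can double only $O(\log m)$ times.

## 3. The proof

**Lemma 1.** *At the end of Step 1, the following hold.*

*(a) Every arc has $0\le y_e\le c_e$. If $f_e\le b_e$ then $y_e=0$. If $f_e>b_e+1$ then $y_e=c_e$.*

*(b) $\displaystyle\sum_ef_e(\ell_e+y_e)\le2m\sum_{e\in P_i^*}(\ell_e+y_e)$.*

*Proof.* For $e=(u,v)$ write $\Delta_e=\pi_v-\pi_u$, so that $\ell_e+y_e=\max\{\ell_e,\Delta_e\}$.

(a) The expensive arc is never full, so $\Delta_e\le\ell_e+c_e$. If $f_e\le b_e$, the cheap arc is not full, so $\Delta_e\le\ell_e$. If $f_e>b_e+1$, the expensive arc carries flow, so $\Delta_e\ge\ell_e+c_e$.

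(b) Always $\ell_e+y_e\ge\Delta_e$. If $f_e>0$, one of the two arcs carries flow, so $\Delta_e\ge\ell_e$ and hence $\ell_e+y_e=\Delta_e$. Along every $s_i^+$–$t_i^-$ path, the $\Delta_e$ sum to the same value $D=\pi_{t_i^-}-\pi_{s_i^+}$. So each of the $2m$ flow paths has $(\ell+y)$-length exactly $D$, and $P_i^*$ has $(\ell+y)$-length at least $D$. ∎

By (a), the probabilities in Step 2 are valid, and a purchase is certain when $f_e>b_e+1$. So after Step 2 every arc has $f_e\le b_e+1$. Step 3 marks at most one path for each of the $m$ arcs, and $b$ never decreases. Therefore:
$$\text{each request keeps at least }m\text{ paths, and at most }b_e\text{ of them use any arc }e.\tag{2}$$

Let $C$ be the final value of $\sum_ec_eb_e$, plus the total length of all kept paths of all requests. Put $\Lambda=\log_2(4m)$.

**Lemma 2.** *Each arc has at most $\Lambda$ purchases, and $\mathbb E[C]\le2m\Lambda J$.*

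*Proof.* A purchase on $e$ requires $b_e+1\le f_e\le2m$, and so it at least doubles $b_e+1$. This quantity starts at $1$. Hence a $j$-th purchase requires $2^{j-1}\le2m$, that is, $j\le\Lambda$.

Write $f_{ie}$ and $y_{ie}$ for the values computed for request $i$. They are determined by the earlier coin flips. Given those flips, let $p_{ie}$ be the probability that request $i$ makes a purchase on $e$. By Lemma 1(a), $c_ep_{ie}=y_{ie}$ for every arc; both sides vanish if $f_{ie}\le b_e$ or $c_e=0$. Thus
$$\mathbb E\sum_iy_{ie}=c_e\cdot\mathbb E[\text{number of purchases on }e]\le\Lambda c_e.\tag{3}$$

A purchase on $e$ by request $i$ costs $c_ef_{ie}$, so the conditional expected spending on $e$ is $f_{ie}y_{ie}$. The kept paths of request $i$ have total length at most $\sum_ef_{ie}\ell_e$. Using Lemma 1(b), then (3), then (1),
$$\begin{aligned}
\mathbb E[C]&\le\mathbb E\sum_i\sum_ef_{ie}(\ell_e+y_{ie})\le2m\,\mathbb E\sum_i\sum_{e\in P_i^*}(\ell_e+y_{ie})\\
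&\le2m\Big(\sum_i\ell(P_i^*)+\Lambda\sum_{e\in\bigcup_iP_i^*}c_e\Big)\le2m\Lambda J.\qquad∎
\end{aligned}$$

Let $S_r$ be the set of requests that the algorithm assigns to $r$. Every $i\in S_r$ has $z_{ir}\ge1$. Define
$$a_r=\max_{i\in S_r}\frac1{z_{ir}}\le1,$$
with $a_r=0$ if $S_r$ is empty. Put $L=\lceil4\ln m\rceil$ and $K=L(1+\ln m)+1$.

**Lemma 3.** *Fix any outcome of all the coin flips in Step 2. Then every root $r$ has $\mathbb E_\tau[a_r]\le K/m$.*

*Proof.* Steps 1–3 never look at the thresholds. So the vectors $z_i=(z_{ir})_{r\in V}$ are now fixed, and the thresholds are still independent and uniform.

There are at most $m^3$ distinct vectors $z_i$. This is immediate if no pair repeats. In general, there are at most $m\Lambda<m^2$ purchases, so $b$ takes at most $m^2$ values. If request $i$ makes no purchase, then $z_i$ is determined by $b$ and the pair $(s_i,t_i)$. This gives at most $m^2+m^2n^2\le m^3$ vectors.

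Call $z_i$ *bad* if $\tau_v>Lz_{iv}$ for every root $v$. By (2) we have $\sum_vz_{iv}\ge m$, so
$$\Pr[z_i\text{ is bad}]=\prod_v\max\Big\{0,\ 1-\frac{Lz_{iv}}m\Big\}\le\exp(-L)\le m^{-4}.$$
Hence some vector is bad with probability at most $1/m$.

If no vector is bad, the choice in Step 4 gives $z_{ir}/\tau_r\ge1/L$ for every $i\in S_r$, so $a_r\le L/\tau_r$. Otherwise we use $a_r\le1$. Therefore
$$\mathbb E_\tau[a_r]\le\frac Lm\sum_{j=1}^m\frac1j+\frac1m\le\frac Km.\qquad∎$$

**Proof of the Theorem.** Write $C=\sum_rC_r$, where $C_r$ counts the capacity bought in $G_r'$ and $G_r''$ and the lengths of the kept paths with root $r$.

For each $i\in S_r$, send $1/z_{ir}$ units of flow along each of its $z_{ir}$ kept paths with root $r$. This gives a unit $s_i$–$r$ flow in $G_r'$ and a unit $r$–$t_i$ flow in $G_r''$. Each path carries at most $a_r$ units. By (2), these flows are therefore feasible for the two LPs with $x_e=a_rb_e$, and
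$$\mathrm{LP}_r(S_r)\le a_rC_r.$$
The coin flips of Step 2 determine every $C_r$. Applying Lemma 3 and then Lemma 2,
$$\mathbb E\sum_r\mathrm{LP}_r(S_r)\le\frac Km\,\mathbb E[C]\le2K\Lambda J.$$

Our routing costs at most the total cost of the $2n$ runs of $\mathcal A$. The inputs to these runs do not depend on the random choices of $\mathcal A$. So, by hypotheses 3 and 2, our expected cost is at most
$$\gamma\,\mathbb E\sum_r\mathrm{OPT}_r(S_r)\ \le\ \beta\gamma\,\mathbb E\sum_r\mathrm{LP}_r(S_r)\ \le\ 2K\Lambda\,\beta\gamma\,J.$$
Finally, $2K\Lambda=O(\log^3n)$ and $J\le\alpha\cdot\mathrm{OPT}$. Each request takes one min-cost flow computation on $2m$ arcs, polynomial bookkeeping, and two calls to $\mathcal A$. ∎

## 4. Remarks

**Applications.** The proof uses hypotheses 2 and 3 only for the instances $\{(s_i,r)\}_{i\in S}$ and $\{(r,t_i)\}_{i\in S}$. The roots may also be restricted to any subset of $V$: define $J$ with that subset, build only those copies, and keep the same value of $m$. The theorem can thus be used wherever [1] uses its reduction.

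For example, undirected edge-weighted graphs with distinct pairs have $\alpha=O(\log k)$ [4], $\beta=O(\log k)$ [9], and a polynomial-time $\mathcal A$ with polylogarithmic $\gamma$ [10]. This gives a polynomial-time algorithm with polylogarithmic ratio for online multicommodity buy-at-bulk.

**Penalties.** The prize-collecting extension in [1] follows from the same proof. Suppose a request for the pair $(s,t)$ may be rejected at a penalty $q_{st}$. In the flow computations for that pair, add an arc $s^+\to t^-$ of cost $0$ and length $q_{st}$. Include these $n^2$ arcs in $m$. Treat each of them as a path with a dummy root $0$, which has its own threshold, and reject the requests assigned to $0$.

A rejected request $i$ contributes $z_{i0}\,q_{s_it_i}$ to $C_0$, so the penalties total at most $a_0C_0$. In (1), let $P_i^*$ be the penalty arc for the requests that the optimum rejects, and use an optimal junction-tree solution for the rest. The ratio is again $O(\alpha\beta\gamma\log^3n)$, provided hypothesis 1 holds for the set of requests that the optimum serves.
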